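\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\phi{\varphi}
\def\H{H^\infty}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\C{\mathbb C}
\def\e{\varepsilon}
\def\ov{\overline}
\def\ss{\subseteq}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Sharp Bounds for Stable Rank One]{Sharp Bounds in the Stable Rank Theorem for $\H$ and for Douglas Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

We determine how fast the best constant grows in Treil's theorem that $\H$ has Bass stable rank one. We also prove that every Douglas algebra has Bass stable rank one, and that the best constant has the same growth in each of them except $L^\infty$.

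Let $A$ be a uniform algebra, with maximal ideal space $M(A)$ and group of units $A^{-1}$. A pair $(f,g)\in A^2$ is \emph{reducible} if $f+cg\in A^{-1}$ for some $c\in A$. Equivalently, the Bezout equation $uf+hg=1$ has a solution with $u\in A^{-1}$. The \emph{Bass stable rank} of $A$ is one if every pair without common zeros in $M(A)$ is reducible. In the spirit of N.~Nikolski's spectral characteristics \cite{ni}, we measure the cost of a reduction by
$$
\kappa_A(f,g)=\inf\bigl\{\max(\|u\|,\|u^{-1}\|,\|h\|):\ u\in A^{-1},\ h\in A,\ uf+hg=1\bigr\},
$$
where $\inf\emptyset=\infty$, and we put
$$
s(\delta,A)=\sup\bigl\{\kappa_A(f,g):\ \|f\|\le1,\ \|g\|\le 1,\ |f|+|g|\ge\delta\text{ on }M(A)\bigr\}.
$$

Let $\H$ be the algebra of bounded analytic functions in the unit disk $\D$. If $u$ is not required to be invertible, then we have the corona problem, solved by Carleson \cite{c}. Its best constant is $O(\delta^{-2}\log(1/\delta))$, see \cite{nik,tw}, and Treil \cite{tr2} showed that it is at least a multiple of $\delta^{-2}\log\log(1/\delta)$.

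Much less is known about $s(\delta,\H)$. Jones, Marshall and Wolff \cite{jmw} proved that the disk algebra has stable rank one, and partial results for $\H$ are due to Laroco \cite{la} and Holden \cite{ho}. Treil \cite{tr} proved that $s(\delta,\H)<\infty$ by an intricate construction based on Carleson contours. His theorem has been extended to classes of Riemann surfaces by Tolokonnikov \cite{to} and Brudnyi \cite{br}, to approximation by invertible functions by Nicolau and Su\'arez \cite{ns}, to real symmetric data by Wick \cite{w}, and to the Sarason algebra $\H+C$ by Mortini and Wick \cite{mw}. We know of no explicit upper estimate for $s(\delta,\H)$ in the literature, and of no lower estimate beyond the one inherited from the corona problem. Nor have we found a determination of the stable rank of a general Douglas algebra.

Our main result is that there is an absolute constant $C$ such that
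$$
\exp\Bigl(\frac{1}{32\,\delta}\log\frac1\delta\Bigr)\le s(\delta,A)\le\exp\Bigl(\frac{C}{\delta}\log\frac1\delta\Bigr),\qquad 0<\delta\le\frac1{16},
$$
for every closed algebra $A$ with $\H\ss A\subsetneq L^\infty$. Thus no polynomial bound is possible, and $\log s(\delta,A)$ is determined up to an absolute factor. We do not determine that factor. The upper estimate for $\H$ comes from a duality argument which uses neither Treil's theorem nor Carleson contours, so it also gives a short new proof of that theorem.

The paper has three sections. Section \ref{one} treats a finite interpolation problem for functions with bounded real part. Its key step is a pointwise estimate for the harmonic functions which arise in the dual problem.

In Section \ref{two} we deduce the upper estimate for $\H$, show by an example that it is sharp, and obtain the same bound for real symmetric data.

In Section \ref{three} we carry both estimates over to Douglas algebras.

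\section{Interpolation by Functions with Bounded Real Part}\label{one}

Throughout, $C$ and $c$ denote positive absolute constants which may change from line to line. We write $\T$ for the unit circle, $dm$ for normalized Lebesgue measure on $\T$, and $dA$ for area measure. Our general reference is Garnett's book \cite{ga}.

We need two known tools. For the first, see \cite[Appendix 3]{nik}.

\begin{lemma}[Uchiyama]\label{uchi}
Let $p\in C^\infty(\ov\D)$ be subharmonic, with $-M\le p\le0$. Then, for every $F\in H^2$,
$$
\frac1{2\pi}\int_\D|F|^2\,\Delta p\,\log\frac1{|z|}\,dA\le eM\,\|F\|_2^2 .
$$
\end{lemma}

Indeed, one applies Green's formula to $e^{p/M}|F|^2$, whose Laplacian is at least $(eM)^{-1}|F|^2\Delta p$. The second tool is in \cite[Section VIII.2]{ga}.

\begin{theorem}[Wolff]\label{wolff}
Let $G\in C^\infty(\ov\D)$, and suppose that for all $F$ in the unit ball of $H^2$
$$
\int_\D|F|^2|G|^2\log\frac1{|z|}\,dA\le K^2,\qquad \int_\D|F|^2|\partial G|\log\frac1{|z|}\,dA\le K .
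$$
Then $\ov\partial W=G$ has a solution $W\in C(\ov\D)\cap C^\infty(\D)$ with $|W|\le CK$ on $\T$.
\end{theorem}

\subsection{A Pointwise Estimate}

If the function $v$ in the next lemma were defined in all of $\D$, we could integrate its gradient along a radius. The difficulty is that the set $\{|B|>\eta\}$ may be a labyrinth. We therefore move towards $\T$ in steps, each of which doubles $\log(|B|/\eta)$. This is similar in spirit to the construction of paths of growth for subharmonic functions in \cite{lrw}.

\begin{lemma}\label{point}
Let $B$ be a finite Blaschke product, let $0<\eta<1$, and let $H\not\equiv0$ be analytic in a neighborhood of $\ov\D$. Let $v$ be a real continuous function on $\{z\in\ov\D:|B(z)|\ge\eta\}$ which vanishes on $\T$. Suppose that on $\{z\in\D:|B(z)|>\eta\}$ the function $v$ is harmonic and $|\nabla v|\le|H/B|$. If $P$ denotes the Poisson integral of $|H|^{1/2}$, then
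$$
|v(z)|\le\frac C\eta\,(1-|z|^2)\,P(z)^2\qquad\text{whenever } z\in\D \text{ and } |B(z)|\ge e\eta .
$$
\end{lemma}

\begin{proof}
Put $y(\zeta)=1-|\zeta|^2$ and $\sigma=\log(|B|/\eta)$. Since $|H|^{1/2}$ is subharmonic, we have $|H|\le P^2$ in $\D$.

{\sl Step 1:} Let $z\in\D$ and $t:=\sigma(z)\ge1$. We find $z'\in\ov\D$ such that either $z'\in\T$ or $\sigma(z')=2t$, and such that
\begin{equation}\label{step}
\begin{gathered}
y(z')\le15\,y(z),\qquad P(z')\le15\,P(z),\\
|v(z')-v(z)|\le C\eta^{-1}e^{-t/2}\,y(z)P(z)^2 .
\end{gathered}
\end{equation}

Let $Y=16\,y(z)$, and consider the open set
$$
V=\{\zeta\in\D:\ t/2<\sigma(\zeta)<2t,\ \ y(\zeta)<Y,\ \ P(\zeta)<16P(z)\},
$$
which contains $z$. On $V$ we have
$$
|\nabla v|\le N:=256\,\eta^{-1}e^{-t/2}P(z)^2
$$
and
$$
\Delta(3Yy-y^2)=-12Y+8y-8|\zeta|^2\le-4y-8|\zeta|^2\le-4 .
$$
Since $\Delta(v-v(z))^2=2|\nabla v|^2\le 2N^2$, the function
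$$
Q=(v-v(z))^2+\tfrac12N^2(3Yy-y^2)
$$
is superharmonic in $V$. Moreover, $Q\ge(v-v(z))^2$ on $\ov V$, and $0<Q(z)\le24N^2y(z)^2$. As $y$ is superharmonic and $\sigma$ and $P$ are harmonic in $V$, the function
$$
\Psi=\frac\sigma t-\frac1{12}\Bigl(\frac y{y(z)}+\frac P{P(z)}+\frac Q{Q(z)}\Bigr)
$$
is subharmonic in $V$. It is continuous on $\ov V$, and $\Psi(z)=3/4$. By the maximum principle there is $z'\in\partial V$ with $\Psi(z')\ge3/4$.

The three quotients in parentheses are nonnegative, and $\sigma(z')\le2t$. Hence $\sigma(z')\ge3t/4$, and each of these quotients is at most $15$ at $z'$. In view of the definition of $V$, this leaves only the possibilities $z'\in\T$ and $\sigma(z')=2t$. Finally,
$$
|v(z')-v(z)|^2\le Q(z')\le360N^2y(z)^2 ,
$$
which completes the proof of \eqref{step}.

\medskip

{\sl Step 2:} We iterate. Let $z_0=z$, and let $z_{k+1}=(z_k)'$ as long as $z_k\in\D$. For these $k$ we have $\sigma(z_k)\ge2^k$. Since $\sigma\le\log(1/\eta)$, after finitely many steps we reach $\T$, where $v=0$. By \eqref{step},
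$$
|v(z)|\le C\eta^{-1}y(z)P(z)^2\sum_{k\ge0}15^{3k}\exp(-2^{k-1}),
$$
and the series converges.
\end{proof}

\subsection{The Finite Interpolation Problem}

As in Treil's paper \cite{tr}, we seek an invertible solution by interpolating a logarithm of $f$ on the zeros of the second function. We first allow an arbitrary imaginary constant to be added to the logarithm on each component of a level set. This makes the problem linear. The constants are rounded to multiples of $2\pi i$ afterwards.

\begin{proposition}\label{finite}
Let $0<\e,\delta\le1/2$, and let $B$ be a finite Blaschke product with simple zeros and zero set $Z$. Let $f$ be analytic in a neighborhood of $\ov\D$, with $\|f\|_\infty\le1$ and $|f|\ge\e$ on $\{|B|\le\delta\}$. Then there is $\phi\in\H$ such that $e^\phi=f$ on $Z$ and
$$
\|\re\phi\|_\infty\le\frac C\delta\log\frac1{\e\delta}.
$$
\end{proposition}

\begin{proof}
We may assume that $Z\ne\emptyset$. Choose $\eta\in[\delta/4,\delta/3]$ which is not the modulus of a critical value of $B$. Let $\Omega=\{z\in\D:|B(z)|<\eta\}$, with components $U_1,\dots,U_n$, and let $D=\ov\D\setminus\Omega$. Then $D$ has smooth boundary, and it is connected by the maximum principle. For the same reason the components of $\{|B|<\delta\}$ are simply connected. So we may fix an analytic branch $\ell$ of $\log f$ on $\{|B|<\delta\}$.

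\medskip

{\sl Step 1:} We pass to the dual problem. Let $S$ be the real subspace of $\C^Z$ formed by the purely imaginary functions which are constant on each $Z\cap U_j$. The formula
$$
N(x)=\inf\{\|\re\psi\|_\infty:\ \psi\text{ a polynomial},\ \psi|_Z-x\in S\}
$$
defines a seminorm on the real vector space $\C^Z$, and $N=0$ on $S$. Our aim is to estimate $N(\ell|_Z)$. By the Hahn--Banach Theorem there is a functional
$$
L(x)=\re\sum_{\lambda\in Z}a_\lambda x(\lambda)
$$
with $|L|\le N$ and $L(\ell|_Z)=N(\ell|_Z)$. Since $L$ vanishes on $S$,
\begin{equation}\label{real}
\sum_{\lambda\in Z\cap U_j}a_\lambda\ \text{ is real for every } j .
\end{equation}

Consider the rational function
$$
R(z)=\sum_{\lambda\in Z}\Bigl(\frac{a_\lambda}{z-\lambda}+\frac{\ov a_\lambda\ov\lambda}{1-\ov\lambda z}\Bigr).
$$
For $z\in\T$ we have
$$
zR(z)=2\re\sum_{\lambda\in Z}\frac{a_\lambda}{1-\lambda\ov z}-\sum_{\lambda\in Z}\ov a_\lambda,
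$$
which is real by \eqref{real}. The residue theorem now gives
$$
L(\psi|_Z)=\int_\T(\re\psi)\,zR\,dm
$$
for every polynomial $\psi$. The left side is at most $\|\re\psi\|_\infty$ in modulus, and real parts of polynomials are dense in the real continuous functions on $\T$. Hence $\int_\T|R|\,dm\le1$. The function $H=BR$ is analytic in a neighborhood of $\ov\D$, and $\|H\|_1\le1$. We may assume that $H\not\equiv0$, since otherwise $N(\ell|_Z)=0$.

The winding number of a closed path in $D$ is constant on each $U_j$. By \eqref{real}, the integral of $R\,dz$ along such a path is purely imaginary. Thus
$$
v(z)=\re\int_1^zR(\zeta)\,d\zeta
$$
is a well defined smooth function on $D$. It is harmonic, with $|\nabla v|=|H/B|$. It vanishes on $\T$, because there $R\,dz=2\pi i\,zR\,dm$ is purely imaginary. So Lemma \ref{point} applies to $v$.

\medskip

{\sl Step 2:} We express $L(\ell|_Z)$ in terms of $v$. Let $\gamma$ be a smooth convex function on the real line which is constant for $t\le\log(\e/4)$ and equals $t$ for $t\ge\log(\e/2)$. Then $p=\gamma(\log|f|)$ is smooth and subharmonic on $\ov\D$, and
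$$
-M\le p\le0,\qquad M:=\log(4/\e).
$$
In a neighborhood of $\{|B|\le\delta\}$ we have $p=\log|f|$, and hence $\Delta p=0$. We claim that
\begin{equation}\label{green}
L(\ell|_Z)=\int_\T p\,zR\,dm+\frac1{2\pi}\int_Dv\,\Delta p\,dA .
\end{equation}

Write $*dp=p_x\,dy-p_y\,dx$ for the conjugate differential. Green's formula reads
$$
\int_Dv\,\Delta p\,dA=\Bigl(\int_\T-\int_{\partial\Omega}\Bigr)(v\,{*dp}-p\,{*dv}).
$$
We have $dv=\re(R\,dz)$ and $*dv=\im(R\,dz)$. So the integral over $\T$ equals $-2\pi\int_\T p\,zR\,dm$. On $\partial\Omega$ we have $p=\re\ell$ and $*dp=d\im\ell$. After an integration by parts, the integral over $\partial\Omega$ becomes
$$
-\int_{\partial\Omega}\bigl(\im\ell\,\re(R\,dz)+\re\ell\,\im(R\,dz)\bigr)=-\im\int_{\partial\Omega}\ell R\,dz=-2\pi L(\ell|_Z).
$$
This proves \eqref{green}.

\medskip

{\sl Step 3:} We estimate \eqref{green}. The first integral is at most $M$. Let $P$ be as in Lemma \ref{point}, and let $F$ be the analytic function with $\re F=P$ and $F(0)$ real. Then $\|F\|_2^2\le2\|H\|_1\le2$. Wherever $\Delta p\neq0$ we have $|B|>\delta>e\eta$. Since $1-|z|^2\le2\log(1/|z|)$, Lemmas \ref{point} and \ref{uchi} give
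$$
\int_D|v|\,\Delta p\,dA\le\frac C\eta\int_\D|F|^2\,\Delta p\,\log\frac1{|z|}\,dA\le\frac{CM}\eta .
$$
Hence $N(\ell|_Z)\le CM/\eta$. So there are a polynomial $\phi_1$ and real numbers $t_j$ such that
\begin{equation}\label{relaxed}
\phi_1=\ell+it_j\ \text{ on } Z\cap U_j,\qquad\|\re\phi_1\|_\infty\le\frac C\delta\log\frac1\e .
\end{equation}

\medskip

{\sl Step 4:} We round the numbers $t_j$. Choose integers $n_j$ with $|t_j-2\pi n_j|\le\pi$. Let $\vartheta$ be the function which equals $t_j-2\pi n_j$ on $U_j$ and vanishes outside $\Omega$. Fix $\chi\in C_c^\infty(\D)$ with $\chi=1$ near $0$, and put $\chi_1(w)=\ov\partial\chi(w)/w$. Then $\vartheta\,\chi(B/\eta)$ is smooth with compact support in $\Omega$, and so is
$$
G:=\frac{\ov\partial\bigl(\vartheta\,\chi(B/\eta)\bigr)}B=\vartheta\,\eta^{-2}\,\ov{B'}\,\chi_1(B/\eta).
$$
Note that $\partial G=\vartheta\,\eta^{-3}|B'|^2\,(\partial\chi_1)(B/\eta)$. The subharmonic function
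$$
q=\log\frac{\eta^2+|B|^2}{\eta^2+1}
$$
satisfies $-\log(1+\eta^{-2})\le q\le0$, and on $\Omega$
$$
\Delta q=\frac{4\eta^2|B'|^2}{(\eta^2+|B|^2)^2}\ge\frac{|B'|^2}{\eta^2}.
$$
Therefore $|G|^2\le C\eta^{-2}\Delta q$ and $|\partial G|\le C\eta^{-1}\Delta q$. By Lemma \ref{uchi} and Theorem \ref{wolff}, there is a solution of $\ov\partial W=G$ with $|W|\le C\delta^{-1}\log(1/\delta)$ on $\T$.

The function $\phi_2=\vartheta\,\chi(B/\eta)-BW$ is analytic, it equals $\vartheta$ on $Z$, and $\|\phi_2\|_\infty\le C\delta^{-1}\log(1/\delta)$. By \eqref{relaxed}, the function $\phi=\phi_1-i\phi_2$ equals $\ell+2\pi in_j$ on $Z\cap U_j$ and satisfies the required estimate.
\end{proof}

\section{The Best Constant in Treil's Theorem}\label{two}

We state the upper estimate with separate thresholds for $f$ and $g$. The threshold for $f$ enters the exponent only through its logarithm, which will be essential in Section \ref{three}. The passage to finite Blaschke products follows a scheme that goes back to Carleson \cite{c}.

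\begin{theorem}\label{upper}
Let $0<\e,\delta\le1/2$. Let $f$ and $g$ belong to the unit ball of $\H$, and suppose that $|f|\ge\e$ on $\{z\in\D:|g(z)|\le\delta\}$. Then
$$
\kappa_{\H}(f,g)\le\exp\Bigl(\frac C\delta\log\frac1{\e\delta}\Bigr).
$$
\end{theorem}

\begin{proof}
If $g\equiv0$, take $u=1/f$ and $h=0$. Otherwise we replace $f$ and $g$ by $f(rz)$ and $g(rz)$, and use Montel's Theorem as $r\to1$. Thus we may assume that $f$ and $g$ are analytic in a neighborhood of $\ov\D$, that the hypothesis holds on $\ov\D$, and that $g$ has no zeros on $\T$.

Write $g=B_0g_1g_2$, where $B_0$ is a finite Blaschke product and $g_1,g_2$ are outer functions with
$$
|g_1|=\min(1,|g|/\delta),\qquad|g_2|=\max(|g|,\delta)\quad\text{on }\T .
$$
Then $|B_0g_1|\ge|g|$ and $|g_2|\ge\delta$ in $\D$. Moreover, $-\log|g_1|$ is the Poisson integral of a finite positive measure $\mu$ carried by the closed set $E=\{\zeta\in\T:|g(\zeta)|\le\delta\}$. Let $\mathcal N$ be a relatively open neighborhood of $E$ in $\ov\D$ on which $|f|\ge\e/2$.

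Choose finite Blaschke products $B_n$ whose zeros $a$ tend uniformly to $E$ and for which the measures $\sum_a(1-|a|)\delta_a$ converge weak-$*$ to $\mu$. As $a\to\zeta\in E$,
$$
\frac1{1-|a|}\log\Bigl|\frac{1-\ov az}{z-a}\Bigr|\longrightarrow\frac{1-|z|^2}{|\zeta-z|^2},
$$
uniformly for $z$ in compact subsets of $\ov\D\setminus E$. Hence $\log|B_n|\to\log|g_1|$ uniformly on these sets. After multiplication by unimodular constants, $B_n\to g_1$ locally uniformly in $\D$. Also, for large $n$ we have $|B_0B_n|\ge|g|/2$ on $\ov\D\setminus\mathcal N$. It follows that $|f|\ge\e/2$ on $\{|B_0B_n|\le\delta/2\}$. By moving multiple zeros slightly, we obtain finite Blaschke products $b_n$ with simple zeros such that $b_n\to B_0g_1$ locally uniformly in $\D$ and
$$
|f|\ge\e/2\quad\text{on }\{|b_n|\le\delta/3\}.
$$

Proposition \ref{finite} yields functions $\phi_n$ with $e^{\phi_n}=f$ on the zeros of $b_n$ and
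$$
\|\re\phi_n\|_\infty\le K:=\frac C\delta\log\frac1{\e\delta}.
$$
Put $u_n=e^{-\phi_n}$ and $h_n=(1-u_nf)/b_n$. Then $e^{-K}\le|u_n|\le e^K$ and $\|h_n\|_\infty\le1+e^K$. Passing to a subsequence, we get $u,h_0\in\H$ with the same bounds and $uf+h_0B_0g_1=1$. Finally, $h=h_0/g_2$ satisfies $uf+hg=1$ and $\|h\|_\infty\le(1+e^K)/\delta$.
\end{proof}

The next result shows that this estimate is sharp for $\e\le\delta$, and that $u$ and $u^{-1}$ must both be large.

\begin{theorem}\label{lower}
Let $0<\e,\delta\le1/16$. There are finite Blaschke products $f$ and $g$, with $|f|\ge\e$ on $\{|g|\le\delta\}$, such that every solution of $uf+hg=1$ in $\H$ with $u$ invertible satisfies
$$
\log\|u\|_\infty\ge\frac1{32\,\delta}\log\frac1\e,\qquad\log\|u^{-1}\|_\infty\ge\frac1{64\,\delta}\log\frac1\e .
$$
\end{theorem}

\begin{proof}
Let $t=4\delta$, and let $k$ be the largest even integer with $4^{-k}\ge\e$. Then $k\ge2$, and $a:=k\log2\ge\frac14\log(1/\e)$. For large $n$, put
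$$
f(z)=\Bigl(\frac{2z-1}{2-z}\Bigr)^k,\qquad g(z)=z\,\frac{z^n-t}{1-tz^n}.
$$
If $|f(z)|<\e$, then $|2z-1|<|2-z|/4$, and so $2/7<|z|<2/3$. On this annulus $g$ tends uniformly to $-tz$ as $n\to\infty$, and $|tz|>8\delta/7$. Hence $|f|\ge\e$ on $\{|g|\le\delta\}$ for large $n$.

The zeros of $g$ are $0$ and the $n$-th roots $\lambda_1,\dots,\lambda_n$ of $t$. Since $|\lambda_j|=t^{1/n}\to1$, we may take $n$ so large that
$$
0\le\tau:=-\frac1n\sum_{j=1}^n\log|f(\lambda_j)|\le\frac{ta}2 .
$$

Now let $(u,h)$ be a solution with $u$ invertible, and let $\omega=e^{2\pi i/n}$. The formula
$$
U(z^n)=\frac1n\sum_{j=1}^n\log|u(\omega^jz)|
$$
defines a harmonic function $U$ in $\D$. Since $u=1/f$ on the zeros of $g$, we have $U(0)=a$ and $U(t)=\tau$. Put $T=\log\|u\|_\infty$ and $T'=\log\|u^{-1}\|_\infty$. Harnack's inequality for the nonnegative functions $T-U$ and $T'+U$ gives
$$
(1-t)(T-\tau)\le(1+t)(T-a),\qquad(1-t)(T'+a)\le(1+t)(T'+\tau).
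$$
As $t\le1/4$ and $\tau\le ta/2$, we obtain
$$
2tT\ge(1+t)a-(1-t)\tau\ge a,\qquad2tT'\ge(1-t)a-(1+t)\tau\ge a/2 .
$$
These inequalities imply the assertion.
\end{proof}

\begin{corollary}\label{main}
For $0<\delta\le1/16$ we have
$$
\exp\Bigl(\frac1{32\,\delta}\log\frac1\delta\Bigr)\le s(\delta,\H)\le\exp\Bigl(\frac C\delta\log\frac1\delta\Bigr).
$$
\end{corollary}

\begin{proof}
If $|f|+|g|\ge\delta$, then $|f|\ge\delta/2$ on $\{|g|\le\delta/2\}$, and Theorem \ref{upper} applies. For the lower estimate take $\e=\delta$ in Theorem \ref{lower}. The resulting pair satisfies $|f|+|g|\ge\delta$ on $\D$, and hence on $M(\H)$ by the Corona Theorem.
\end{proof}

In control theory one needs solutions with real Taylor coefficients. Wick \cite{w} proved that these exist under the sign condition below. Our proof supplies a bound for them. It is sharp for $\e\le\delta$, since the functions in the proof of Theorem \ref{lower} have real coefficients and $f\ge0$ on $[-1,1]$.

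\begin{corollary}\label{symmetric}
In Theorem \ref{upper}, suppose in addition that $f$ and $g$ have real Taylor coefficients, and that $f(x)>0$ whenever $-1<x<1$ and $|g(x)|\le\delta$. Then the same bound holds for a solution $(u,h)$ with real Taylor coefficients.
\end{corollary}

\begin{proof}
Write $\psi^*(z)=\ov{\psi(\ov z)}$. In the proof of Theorem \ref{upper}, the functions $B_0$, $g_1$, $g_2$, $B_n$ and $b_n$ can be chosen invariant under $*$, and $\mathcal N$ can be chosen so that $f>0$ on $\mathcal N\cap[-1,1]$. So it suffices to show that in Proposition \ref{finite} we can have $\phi=\phi^*$, provided that $B=B^*$, $f=f^*$ and $f>0$ on $[-1,1]\cap\{|B|\le\delta\}$.

A component of $\{|B|<\delta\}$ which is its own mirror image meets the real axis, and we take $\ell$ real at one of these points. The other components come in pairs. Thus we can arrange that $\ell=\ell^*$. Replace $\phi_1$ by $(\phi_1+\phi_1^*)/2$. Then \eqref{relaxed} holds with numbers $t_j$ which change sign when $U_j$ is replaced by its mirror image. Choose the integers $n_j$ with the same property. Then $\phi=\phi^*$ on $Z$, and $(\phi+\phi^*)/2$ is the desired function.
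\end{proof}

\section{The Stable Rank of Douglas Algebras}\label{three}

By a \emph{Douglas algebra} we mean a closed subalgebra $A$ of $L^\infty=L^\infty(\T)$ which contains $\H$. Let $\mathcal I_A$ be the set of inner functions that are invertible in $A$. We recall the following theorem, see \cite{ch,ma} and \cite[Chapter IX]{ga}.

\begin{theorem}[Chang--Marshall]\label{cm}
A Douglas algebra $A$ is generated by $\H$ and the conjugates of the interpolating Blaschke products in $\mathcal I_A$. In particular, the functions $\ov\theta f$ with $f\in\H$ and $\theta\in\mathcal I_A$ are dense in $A$, and
$$
M(A)=\{x\in M(\H):\ |\theta(x)|=1\text{ for all }\theta\in\mathcal I_A\}.
$$
\end{theorem}

We also need an approximation theorem from \cite[p.~819]{la}.

\begin{theorem}[Laroco]\label{laroco}
The functions $VB$, where $V$ is invertible in $\H$ and $B$ is a Blaschke product, are dense in $\H$.
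\end{theorem}

For $A=\H+C$, Mortini and Wick \cite{mw} combine Laroco's theorem with a perturbation argument, and then divide by a finite Blaschke product to obtain a corona pair in $\H$. We use the same scheme. In a general Douglas algebra, however, infinitely many zeros have to be removed, and we must show that their Blaschke product is invertible in $A$. The perturbation argument is the following.

\begin{lemma}\label{perturb}
If $\kappa_A(f_0,g_0)<K$ and $\|f-f_0\|+\|g-g_0\|\le1/(2K)$, then $\kappa_A(f,g)\le2K$.
\end{lemma}

\begin{proof}
Let $(u,h)$ be a solution for $(f_0,g_0)$ with bound $K$. Then $\|uf+hg-1\|\le1/2$. Divide $u$ and $h$ by $uf+hg$.
\end{proof}

Let $d$ denote the hyperbolic distance in $\D$, and $\rho$ the pseudohyperbolic distance. The next lemma is a form of Carleson's contour construction, see \cite{c} and \cite[Chapter VIII]{ga}. We include a proof, since it matters that the constants do not depend on $\theta$.

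\begin{lemma}\label{contour}
There are absolute constants $\beta_1<1$, $d_0>0$ and $M_0\ge1$ with the following property. For every inner function $\theta$ there are an open set $O\ss\D$ and a set $\Lambda\ss\D\setminus O$ such that
\begin{enumerate}
\item $\{|\theta|\le1/2\}\ss O\ss\{|\theta|\le\beta_1\}$;
\item every point of $\Gamma:=\D\cap\partial O$ is within distance $d_0$ of a point of $\Lambda$;
\item $\Lambda$ is an interpolating sequence for $\H$ (possibly finite or empty), with interpolation constant at most $M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a dyadic arc $I\ss\T$ with normalized length $|I|$ and midpoint $\zeta_I$, let
$$
W_I=\{r\zeta:\ \zeta\in\ov I,\ |I|/2\le1-r\le|I|\},\qquad z_I=(1-\tfrac34|I|)\zeta_I .
$$
We include $I=\T$, with $\zeta_\T=1$. The closed boxes $W_I$ form a locally finite cover of $\D$. Let $d_0$ bound their hyperbolic diameters, and define $\alpha\in(0,1)$ by $d(0,\alpha)=d(0,1/2)+d_0$. Let $\beta\in(\alpha,1)$ be a constant to be chosen. Call $I$ \emph{low} if $|\theta(z_I)|\le\alpha$, and \emph{high} if $|\theta(z_I)|\ge\beta$.

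Suppose that $I$ is high, and let $\{J\}$ be a family of disjoint low subarcs of $I$. The measure $\sum_J|J|\delta_{z_J}$ is a Carleson measure with absolutely bounded norm. The function
$$
\Phi(z)=\bigl(\theta(z)-\theta(z_I)\bigr)\frac{(1-|z_I|^2)^{1/2}}{1-\ov z_Iz}
$$
satisfies $\|\Phi\|_2^2\le1-\beta^2$ and $|\Phi(z_J)|^2\ge c(\beta-\alpha)^2/|I|$. By Carleson's embedding theorem, we can therefore fix $\beta$ so close to $1$ that always
\begin{equation}\label{half}
\sum_J|J|\le C\,\frac{1-\beta^2}{(\beta-\alpha)^2}\,|I|\le\frac{|I|}2 .
\end{equation}

Color the low arcs black and the high arcs white. Any other arc receives the color of its parent, and $\T$ is white unless it is low. Give $W_I$ the color of $I$. Let $O$ be the complement in $\D$ of the union of the white boxes. Let $\Lambda$ consist of the points $z_I$ of those white boxes which meet a black box. By the Schwarz--Pick Lemma, $|\theta|>1/2$ on white boxes and $|\theta|\le\beta_1$ on black boxes, where $d(0,\beta_1)=d(0,\beta)+d_0$. This gives (1). Each point of $\Gamma$ lies in boxes of both colors, and this gives (2).

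The set $\Lambda$ is uniformly separated in the metric $d$. By Carleson's interpolation theorem \cite[Chapter VII]{ga}, assertion (3) will follow if $\sum_{\lambda\in\Lambda}(1-|\lambda|)\delta_\lambda$ is a Carleson measure with absolutely bounded norm.

Call an arc a \emph{switch} if its color differs from that of its parent. White switches are high and black switches are low. By \eqref{half}, the total length is at least halved over any two successive generations of switches. Hence the switches contained in a dyadic arc $I_0$ have total length at most $4|I_0|$.

Let $\mathcal E$ be the set of dyadic arcs which are contained in a switch and share an endpoint with it. A member of $\mathcal E$ contained in $I_0$ either comes from a switch contained in $I_0$, or shares an endpoint with $I_0$. So these members have total length at most $3\cdot4|I_0|+3|I_0|$.

Finally, let $W_I$ and $W_J$ meet and have different colors. The color of an arc is determined by the number of switches containing it. So some switch $K$ contains exactly one of the two arcs, say $I$. If $J\supseteq K$, then $J$ is the parent of $I$ and $K=I$. Otherwise $J$ and $K$ have disjoint interiors, and a common point of $\ov I$ and $\ov J$ is an endpoint of both $I$ and $K$. In either case $I\in\mathcal E$. Thus each point of $\Lambda$ belongs to a box which meets $W_I$ for some $I\in\mathcal E$. Every box meets a bounded number of boxes, all of comparable size, and the Carleson estimate follows.
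\end{proof}

\begin{lemma}\label{divide}
Let $\theta$, $O$ and $\Lambda$ be as in Lemma \ref{contour}, and let $0<\tau\le1/2$. Let $F=VB$, where $V$ is invertible in $\H$ and $B$ is a Blaschke product. Suppose that $\|F\|_\infty\le1$ and $|F|\ge\tau$ on $\Lambda$. Then $B$ has a subproduct $b$ such that
\begin{enumerate}
\item $|F/b|\ge\tau^{C_0}$ on $O$, where $C_0\ge1$ is an absolute constant;
\item $b$ is bounded away from zero on $\{z\in\D:|\theta(z)|>r\}$ for some $r<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=b_1b_2b_3$. Here $b_1$ is formed with the zeros at distance at most $2d_0$ from $\Gamma$, $b_2$ with the remaining zeros in $O$, and $b_3$ with the remaining zeros outside $O$. Put $b=b_1b_2$.

Let $\Phi$ be either a finite subproduct of $b_2$, or $V$ times a finite subproduct of $b_3$. Since $\|V\|_\infty=\|F\|_\infty\le1$, we have $|F|\le|\Phi|\le1$. For $\zeta\in\Gamma$, the function $-\log|\Phi|$ is nonnegative and harmonic in the hyperbolic disk of radius $2d_0$ about $\zeta$. It is at most $\log(1/\tau)$ at some point within distance $d_0$ of $\zeta$. By Harnack's inequality,
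\begin{equation}\label{harnack}
|\Phi|\ge\tau^{C_0}\quad\text{on }\Gamma .
\end{equation}

First let $\Phi$ be $V$ times a finite subproduct of $b_3$. Define $w=\log^+(\tau^{C_0}/|\Phi|)$ on $O$, and $w=0$ on $\D\setminus O$. By \eqref{harnack}, $w$ is subharmonic in $\D$, and it is bounded. Since $\theta$ is inner and $|\theta|\le\beta_1$ on $O$, the radial limits of $w$ vanish almost everywhere. Hence $w=0$. Letting the subproduct tend to $b_3$, we obtain (1).

Next let $\Phi$ be a finite subproduct of $b_2$. It has modulus one on $\T$ and no zeros outside $O$. By \eqref{harnack} and the minimum principle, $|\Phi|\ge\tau^{C_0}$ on $\D\setminus O$. Thus $|b_2|\ge\tau^{C_0}$ on $\{|\theta|>\beta_1\}$.

It remains to consider $b_1$. Each of its zeros is within distance $3d_0$ of a point $\lambda\in\Lambda$. Since $|b_1(\lambda)|\ge\tau$, at most $C\log(1/\tau)$ zeros lie that close to a given $\lambda$. As $\Lambda$ is interpolating, it follows that
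$$
\sup_{z\in\D}\ \sum_{b_1(a)=0}\bigl(1-\rho(z,a)^2\bigr)<\infty,
$$
where zeros are counted with multiplicity. These zeros lie within distance $2d_0$ of $\{|\theta|\le\beta_1\}$. By the Schwarz--Pick Lemma there is $r\in(\beta_1,1)$ such that $\rho(z,a)\ge1/2$ for all of them whenever $|\theta(z)|>r$. For such $z$,
$$
-\log|b_1(z)|\le C\sum_{b_1(a)=0}\bigl(1-\rho(z,a)^2\bigr).
$$
This proves (2).
\end{proof}

\begin{theorem}\label{douglas}
Every Douglas algebra $A$ has Bass stable rank one. More precisely,
$$
s(\delta,A)\le\exp\Bigl(\frac C\delta\log\frac1\delta\Bigr),\qquad0<\delta\le\frac12,
$$
where $C$ does not depend on $A$.
\end{theorem}

\begin{proof}
{\sl Step 1:} We treat $f,g$ in the unit ball of $\H$ with $|f|+|g|>\delta$ on $M(A)$.

The compact set $X=\{x\in M(\H):|f(x)|+|g(x)|\le\delta\}$ is disjoint from $M(A)$. By Theorem \ref{cm}, at each point of $X$ some member of $\mathcal I_A$ has modulus less than one. Taking a power of a finite product of such functions, we find $\theta\in\mathcal I_A$ with $|\theta|\le1/2$ on $X$. Let $O$ and $\Lambda$ be given by Lemma \ref{contour}. Then $|f|+|g|>\delta$ on $\D\setminus O$, and in particular on $\Lambda$.

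By interpolation there is $k\in\H$ with $\|k\|_\infty\le1$ and
$$
|f+kg|=|f|+|g|/M_0\quad\text{on }\Lambda .
$$
Put $F_0=(f+kg)/3$ and $\tau=\delta/(12M_0)$. Then $\|F_0\|_\infty\le2/3$ and $|F_0|\ge4\tau$ on $\Lambda$. On the set
$$
\Sigma=\{z\in\D\setminus O:|g(z)|\le\delta/4\}
$$
we have $|F_0|\ge\delta/6\ge2\tau$.

Let $F=VB$ be any function as in Theorem \ref{laroco} with $\|F-F_0\|_\infty\le\tau$. Then $\|F\|_\infty\le1$ and $|F|\ge\tau$ on $\Lambda\cup\Sigma$. Let $b$ be the subproduct given by Lemma \ref{divide}. The function $F/b$ lies in the unit ball of $\H$, and $|F/b|\ge\tau^{C_0}$ on $O\cup\Sigma$. This set contains $\{z\in\D:|g(z)|\le\delta/4\}$. So Theorem \ref{upper}, with $\e=\tau^{C_0}$ and with $\delta/4$ in place of $\delta$, gives
$$
\kappa_{\H}(F/b,g)<K:=\exp\Bigl(\frac C\delta\log\frac1\delta\Bigr).
$$

By the Corona Theorem, each point of $M(A)$ is the limit of a net in $\D$, and $|\theta|\to1$ along this net. By Lemma \ref{divide}(2), $b$ has no zeros in $M(A)$. Hence $\ov b=b^{-1}\in A$, and so $\kappa_A(F,g)<K$. Since $K$ does not depend on $F$, and $F$ may be taken arbitrarily close to $F_0$, Lemma \ref{perturb} gives $\kappa_A(F_0,g)\le2K$. Finally, $uF_0+hg=1$ can be written as
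$$
\frac u3\,f+\Bigl(h+\frac{uk}3\Bigr)g=1 .
$$
Thus $\kappa_A(f,g)\le6K$.

\medskip

{\sl Step 2:} Now let $f,g$ be in the unit ball of $A$, with $|f|+|g|\ge\delta$ on $M(A)$. By Theorem \ref{cm}, the pair $(f,g)$ is a uniform limit of pairs $(\ov\theta f_0,\ov\theta g_0)$, where $\theta\in\mathcal I_A$, the functions $f_0,g_0$ are in the unit ball of $\H$, and $|f_0|+|g_0|>\delta/2$ on $M(A)$. Clearly $\kappa_A(\ov\theta f_0,\ov\theta g_0)=\kappa_A(f_0,g_0)$. Step 1 and Lemma \ref{perturb} finish the proof.
\end{proof}

For the lower estimate we restrict solutions to a Gleason part. Mortini and Wick \cite{mw} used the part of a thin point in this way to transfer Treil's lower corona estimate to $\H+C$. Here we use a sequence of interpolating Blaschke products in place of a thin one.

We need the following facts from Hoffman's theory, see \cite{hof} and \cite[Chapter X]{ga}. For an interpolating Blaschke product $b$, let
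$$
\varrho(b)=\inf\{(1-|z|^2)|b'(z)|:\ z\in\D,\ b(z)=0\}.
$$
Then $b$ is a product of two factors, each with $\varrho\ge\varrho(b)^{1/2}$. For $x\in M(\H)$, the Hoffman map $L_x:\D\to M(\H)$ satisfies $L_x(0)=x$, and $f\circ L_x$ is analytic for every $f\in\H$. If $b(x)=0$, then $x$ lies in the closure of the zero sequence of $b$, and $|(b\circ L_x)'(0)|\ge\varrho(b)$.

\begin{theorem}\label{dlower}
If $A$ is a Douglas algebra different from $L^\infty$, then $s(\delta,A)\ge s(\delta,\H)$. Consequently, both estimates of Corollary \ref{main} hold for $s(\delta,A)$.
\end{theorem}

\begin{proof}
By Theorem \ref{cm}, applied to $L^\infty$, some interpolating Blaschke product is not invertible in $A$. So it vanishes at a point $x\in M(A)$. Factoring it repeatedly, we obtain interpolating Blaschke products $b_n$ with $b_n(x)=0$ and $\varrho(b_n)\to1$. The functions $\omega_n=b_n\circ L_x$ map $\D$ into itself, fix $0$, and satisfy $|\omega_n'(0)|\to1$. Multiplying $b_n$ by unimodular constants, we may assume that $\omega_n'(0)\to1$. Then $\omega_n(z)\to z$ locally uniformly, by Schwarz's Lemma.

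If $\theta\in\mathcal I_A$, then $\theta\circ L_x$ has modulus one at $0$, so it is constant. By Theorem \ref{cm}, it follows that $L_x(\D)\ss M(A)$ and that $u\circ L_x$ is analytic for every $u\in A$.

Let $K>s(\delta,A)$, and let $f,g$ be in the unit ball of $\H$ with $|f|+|g|\ge\delta$. The pair $(f\circ b_n,g\circ b_n)$ satisfies the same inequality on $\D$, and hence on $M(A)$. So there are $u_n\in A^{-1}$ and $h_n\in A$ such that $u_n$, $u_n^{-1}$ and $h_n$ are bounded by $K$ and
$$
u_n\,(f\circ b_n)+h_n\,(g\circ b_n)=1 .
$$
Since $L_x(z)$ is a limit of points of $\D$ and $|\omega_n(z)|<1$, we have $(f\circ b_n)\circ L_x=f\circ\omega_n$, and likewise for $g$. Therefore
$$
(u_n\circ L_x)(f\circ\omega_n)+(h_n\circ L_x)(g\circ\omega_n)=1\quad\text{in }\D .
$$
By Montel's Theorem we obtain $u,h\in\H$ with $uf+hg=1$, $1/K\le|u|\le K$ and $|h|\le K$. Hence $s(\delta,\H)\le K$. The last assertion now follows from Corollary \ref{main} and Theorem \ref{douglas}.
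\end{proof}

\medskip

\noindent{\bf Remark.} The algebra $L^\infty$ is a true exception, since $s(\delta,L^\infty)\le4/\delta$. To see this, take $u=1/f$, $h=0$ where $|f|\ge\delta/2$, and $u=1$, $h=(1-f)/g$ elsewhere. On the other hand, both estimates of Corollary \ref{main} hold in the disk algebra. The lower one holds because the functions in Theorem \ref{lower} are rational. The upper one follows by dilating an $\H$-solution and applying Lemma \ref{perturb}.

\end{document}
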